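\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pair}[1]{[\![#1]\!]}

\title{Two genericity properties of maximum likelihood estimates\\ for Gaussian mixtures}
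\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a sample of $N$ points from an absolutely continuous distribution on $\R^d$, and fit to it a mixture of at most $K$ Gaussians with a common covariance matrix, known or unknown. The likelihood is not concave and can have several global maximizers, but this ought to happen with probability zero. To our knowledge, that has been proved only for known covariance, and only when $d=1$ and $K\le\sqrt N$ or when $K$ is so large that the problem becomes concave. We prove that the maximum likelihood estimate is almost surely unique, for every $d$ and every $K$ for which it exists. In a companion theorem we determine when the estimate has a density: its law is absolutely continuous on the mixtures with $k$ components if these have at most $Nd$ parameters, and is singular there otherwise. For the nonparametric estimate on the line, this replaces the known condition $N>(2k+2)^2$ by the optimal one, $N\ge 2k-1$. Both theorems come from a geometric result: for almost every sample, the data and the fitted membership probabilities fail any prescribed nontrivial polynomial equation. The proofs combine the pre-barycenter method of Groisser, Jung and Schwartzman with Ax's theorem on exponentials.

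\medskip\noindent
{\em MSC2020:} Primary 62H30; secondary 62F10, 62R01, 03C64.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\varphi_\Sigma$ be the centered Gaussian density on $\R^d$ with covariance matrix $\Sigma$. A {\em mixture with $k$ components} is a density
\[
f_\vt(x)=\sum_{j=1}^k p_j\,\varphi_\Sigma(x-\theta_j),\qquad \vt=(p,\Theta,\Sigma),
\]
where the weights $p_j$ are positive and sum to $1$, and the means $\theta_j$ are the distinct rows of a $k\times d$ matrix $\Theta$. We treat two models side by side. In model (F) the covariance is fixed, and without loss of generality $\Sigma=I$. In model (U), studied by Day \cite{day}, $\Sigma$ is an unknown positive-definite matrix. The parameters $\vt$ form a manifold $\Xi_k$ of dimension
\[
D_k=k(d+1)-1\ \ \text{in (F)},\qquad D_k=k(d+1)-1+\tfrac12d(d+1)\ \ \text{in (U)}.
\]

A {\em sample} is an $N\times d$ matrix $X$ with rows $x_1,\dots,x_N$, and its log-likelihood is $\ell(X,\vt)=\sum_i\log f_\vt(x_i)$. A {\em local maximizer} is a local maximum point, strict or not, of $\ell(X,\cdot)$ on some $\Xi_k$. A {\em $K$-component maximum likelihood estimate} (MLE) is a mixture that maximizes $\ell(X,\cdot)$ among all mixtures with at most $K$ components. Leaving aside trivial cases, we assume $N\ge2$ in (F) and $N\ge d+2$ in (U). We call $k$ {\em admissible} if
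\[
k\le N-1\ \ \text{in (F)},\qquad k\le N-d\ \ \text{in (U)}.
\]
In model (U), the likelihood of every sample is unbounded when $K$ is not admissible.

The MLE need not be unique, even after we identify parameters that differ only in the labeling of components. For example, in model (F) with $K=2$, the four vertices of a large square have more than one MLE. Such examples depend on a coincidence, so a random sample should avoid them. Cox \cite{cox} proved that it does, in model (F) with $d=1$ and $K\le\sqrt N$. When $K\ge N$, the problem in model (F) becomes the concave one that defines the nonparametric MLE. There, uniqueness holds for every sample if $d=1$ \cite{LR} and can fail if $d\ge2$ \cite{SGS}, and Wang \cite{wang} recently proved it for almost every sample. We know of no almost-sure result for the remaining values of $K$ and $d$, and of none for unknown covariance. Our first theorem covers all of these cases.

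\begin{thm}\label{thm:unique}
Let $X$ be an absolutely continuous random sample. In either model, the following hold almost surely.
\begin{itemize}
\item[(a)] If $k$ and $k'$ are admissible, and $\vt\in\Xi_k$, $\vt'\in\Xi_{k'}$ are local maximizers with $\ell(X,\vt)=\ell(X,\vt')$, then $k=k'$ and $\vt'$ is a relabeling of $\vt$.
\item[(b)] For every $K\ge1$ in {\rm (F)}, and every admissible $K$ in {\rm (U)}, there is exactly one $K$-component MLE $\hat\vt_K$, up to relabeling.
\end{itemize}
\end{thm}

\noindent(Our terminology is explained at the end of this section.)

Once the estimate is well defined, one can ask whether it has a density. Equivalently, does it avoid every prescribed set of volume zero? Groisser, Jung and Schwartzman \cite{GJS} answered this question affirmatively for Fr\'echet sample means on a Riemannian manifold. For mixtures, Polyanskiy and Sellke \cite[Theorem 1.2]{PS} proved that the law of the nonparametric MLE is absolutely continuous on $\Xi_k$ if $d=1$ and $N>(2k+2)^2$. Some restriction is needed, because $Nd$ numbers cannot move more than $Nd$ parameters independently. Our second theorem says that this is the only restriction.

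\begin{thm}\label{thm:ac}
Let $X$ be an absolutely continuous random sample, in either model.
\begin{itemize}
\item[(a)] If $k$ is admissible, $D_k\le Nd$, and $\cN\subset\Xi_k$ has volume zero, then almost surely no local maximizer lies in $\cN$.
\item[(b)] Let $K$ be as in Theorem \ref{thm:unique}{\rm (b)}, and let $k\le K$. The restriction to $\Xi_k$ of the law of $\hat\vt_K$ is absolutely continuous if $D_k\le Nd$, and is singular if $D_k>Nd$.
\end{itemize}
\end{thm}

Behind both theorems is a geometric statement about the $N\times k$ matrix $\rho(X,\vt)$ of {\em responsibilities}, or membership probabilities,
\begin{equation}\label{eq:resp}
\rho_{ij}(X,\vt)=\frac{p_j\,\varphi_\Sigma(x_i-\theta_j)}{f_\vt(x_i)} .
\end{equation}
This matrix lies in the affine space $\cL_k$ of $N\times k$ matrices whose rows sum to $1$.

\begin{thm}\label{thm:core}
Let $k$ be admissible, and let $P$ be a nonzero polynomial function on $\R^{N\times d}\times\cL_k$. Then the set
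\[
\{X:\ P(X,\rho(X,\vt))=0\ \text{ for some local maximizer }\vt\in\Xi_k\}
\]
has volume zero in $\R^{N\times d}$.
\end{thm}

We take our plan from \cite{GJS}. There, barycenters are lifted to a manifold of ``pre-barycenters'' on which the balancing equation is solved explicitly. That manifold has the dimension of the sample space and maps submersively to the space of barycenters, so sets of volume zero pass from barycenters to samples. At a stationary point of the mixture likelihood, each mean is a weighted barycenter of the data. We therefore lift to pairs $(X,\rho)$, from which all the barycenters can be computed. The new difficulty is that the weights $\rho$ are not given in advance: they must also solve a system of exponential equations. Ax's theorem \cite{ax} lets us show that these equations impose no algebraic relation on $(X,\rho)$. The submersion property then has to be checked at only one pair $(X,\rho)$, which we are free to choose.

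Sections \ref{sec:pre} and \ref{sec:branches} set up the lift and the use of Ax's theorem. Section \ref{sec:generic} proves a version of Theorem \ref{thm:core} for stationary points whose responsibilities have full rank. For the same points, Section \ref{sec:ties} rules out ties and Section \ref{sec:null} carries out the submersion argument. Section \ref{sec:rank} shows that the local maximizers of almost every sample have full rank. The three theorems above are deduced in Section \ref{sec:random}, and Section \ref{sec:npmle} applies them to the nonparametric MLE.

A subset of a manifold has {\em volume zero} if it is Lebesgue-null in every chart. A measure is {\em absolutely continuous} if it vanishes on all such sets, and {\em singular} if it is concentrated on one. A random sample is absolutely continuous if its law on $\R^{N\times d}$ is. This includes independent observations with arbitrary densities, so the mixture model need not be correct. When we speak of the law of $\hat\vt_K$, its means are listed in lexicographic order. ``Analytic'' always means real-analytic.

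\section{Stationary mixtures and pre-stationary configurations}\label{sec:pre}

\begin{notation}
We write $\one$ for a vector of ones, $u\circ v$ for the entrywise product of vectors, and $u^2=u\circ u$. Logarithms of vectors and matrices are entrywise, and $\langle C,z\rangle=\sum_{ij}c_{ij}z_{ij}$. Put
\[
G=\R^k/\R\one,\qquad Z_k=\R^N\otimes G .
\]
Thus $Z_k$ is the space of $N\times k$ matrices modulo those whose rows are constant. Classes in $G$ and in $Z_k$ are denoted by square brackets. The differences $z_{ij}-z_{i1}$, $j\ge2$, identify $Z_k$ with $\R^{N(k-1)}$. The dual $G^*$ consists of the vectors with sum zero, and $Z_k^*$ consists of the matrices with zero row sums.
\end{notation}

For $\rho\in\cL_k$ with positive column sums, define
\[
p=\tfrac1N\rho^T\one,\qquad A=(a_{ij})=\rho\,\diag(Np)^{-1},\qquad M=\rho A^T,\qquad Q=I-M ,
\]
and let $E\subset\R^N$ be the column space of $\rho$. Then $A^T\one=\one$, $Ap=\one/N$, and $\one\in E$. The matrix $M$ is symmetric and positive-semidefinite, its range is $E$, and $M\one=\one$.

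Let $\cR_k\subset\cL_k$ be the open set of matrices with positive entries and rank $k$. For $\rho\in\cR_k$ the entries of $M$ are positive, so $Q$ is positive-semidefinite with kernel $\R\one$. If also $k<N$, then $E^\perp\ne0$ and $Q$ is the identity on $E^\perp$, so the largest eigenvalue of $Q$ is $1$.

Let $\cX$ be the set of all samples in model (F), and the set of samples that affinely span $\R^d$ in model (U).

\begin{defn}
A {\em pre-stationary configuration} is a pair $(X,\rho)\in\cX\times\cR_k$. To it we attach the weights $p$ above, and the means and covariance
\begin{equation}\label{eq:em}
\Theta=A^TX,\qquad \Sigma=I\ \ \text{in (F)},\qquad \Sigma=\tfrac1N X^TQX\ \ \text{in (U)}.
\end{equation}
We also attach the $N\times k$ matrix $z(X,\rho)$ with entries $z_{ij}=-\frac12(x_i-\theta_j)^T\Sigma^{-1}(x_i-\theta_j)$.
\end{defn}

So $\theta_j$ is the barycenter of the data with weights $a_{1j},\dots,a_{Nj}$. All the attached quantities are rational functions of $(X,\rho)$, and their denominators do not vanish on $\cX\times\cR_k$.

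Call $\vt\in\Xi_k$ {\em stationary} for $X$ if it is a critical point of $\ell(X,\cdot)$, and say that it has {\em full rank} if $\rho(X,\vt)\in\cR_k$. The likelihood equations are the fixed-point equations of the EM algorithm \cite{DLR}. They say that $\vt$ is stationary exactly when $p,\Theta,\Sigma$ are given by the formulas above with $\rho=\rho(X,\vt)$. In that case \eqref{eq:resp} becomes
\begin{equation}\label{eq:loga}
\log a_{ij}=z_{ij}-\log f_\vt(x_i)-\log N-\tfrac12\log\det(2\pi\Sigma).
\end{equation}
Define $\lambda:\cR_k\to Z_k$ by $\lambda(\rho)=[\log A]$. By \eqref{eq:loga}, a stationary point of full rank satisfies
\begin{equation}\label{eq:fixed}
\lambda(\rho)=[z(X,\rho)] .
\end{equation}
We also record the gradient of $\ell$ with respect to the data. For any $\vt$,
\begin{equation}\label{eq:gradX}
\nabla_X\ell(X,\vt)=(\rho\,\Theta-X)\Sigma^{-1},
\end{equation}
and this equals $-QX\Sigma^{-1}$ when $\vt$ is stationary.

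Given a tangent vector $\delta\rho$ to $\cR_k$, we use $\delta$ for derivatives in that direction.

\begin{lemma}\label{lem:tangent}
Let $\rho\in\cR_k$ and $\alpha=\delta\log A$. Then
\begin{itemize}
\item[(a)] $\sum_ia_{ij}\alpha_{ij}=0$ for each $j$, and the vector $\bigl(\sum_j\rho_{ij}\alpha_{ij}\bigr)_i$ lies in $E$;
\item[(b)] $\langle\rho,\alpha\rangle=0$ and $\langle\delta\rho,\alpha\rangle=\sum_{ij}\rho_{ij}\alpha_{ij}^2$;
\item[(c)] $\delta\rho=0$ if $[\alpha]=0$. Hence $\lambda$ is a local diffeomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $A^T\one=\one$ and $Ap=\one/N$ gives (a). Part (b) follows from the first half of (a), since $\rho_{ij}=Np_ja_{ij}$ and $\delta\rho_{ij}=\rho_{ij}(\alpha_{ij}+\delta p_j/p_j)$. For (c), suppose $\alpha_{ij}=r_i$. By (a), $r$ lies in both $E^\perp$ and $E$, so $\alpha=0$. Then $A\,\delta p=0$, so $\delta p=0$ and $\delta\rho=0$. Finally, $\cR_k$ and $Z_k$ both have dimension $N(k-1)$.
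\end{proof}

To describe how $z(X,\rho)$ depends on $X$, define a symmetric bilinear map $\zeta_\rho:\R^N\times\R^N\to Z_k$ by
\[
\zeta_\rho(y,v)=\Bigl[\bigl(y_i-(A^Ty)_j\bigr)\bigl(v_i-(A^Tv)_j\bigr)\Bigr]_{ij}.
\]
It vanishes when either argument is $\one$. If $y_1,\dots,y_d\in\R^N$ are the columns of $X\Sigma^{-1/2}$, then
\begin{equation}\label{eq:zzeta}
[z(X,\rho)]=-\tfrac12\sum_{l=1}^d\zeta_\rho(y_l,y_l).
\end{equation}
Expanding the product, and writing $m=A^Tv$, gives
\begin{align}
\zeta_\rho(y,v)&=-\,y\otimes[m]\qquad\text{if } y\in E^\perp,\label{eq:zeta1}\\
\zeta_\rho(v,v)&=-2\,v\otimes[m]+\one\otimes[m^2].\label{eq:zeta2}
\end{align}
In particular $\zeta_\rho(y,y)=0$ for $y\in E^\perp$. Note that $A^T$ is surjective. Since $Ap=\one/N$, it maps $\one^\perp$ onto $p^\perp$.

\begin{lemma}\label{lem:squares}
If $k\ge3$, or if $k=2$ and $p_1\ne p_2$, then the classes $[m^2]$ with $m\in p^\perp$ span $G$.
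\end{lemma}

\begin{proof}
Let $c\in G^*$ annihilate these classes. Taking $m=e_j/p_j-e_{j'}/p_{j'}$ gives $c_j/p_j^2=-c_{j'}/p_{j'}^2$ for all $j\ne j'$. If $k\ge3$, this forces $c=0$. If $k=2$, then $c_2=-c_1$, so $c=0$ unless $p_1=p_2$.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $k<N$ and $\rho\in\cR_k$. Let $B$ be a symmetric bilinear map on $\R^N$, with values in a vector space, such that $B(\one,\cdot)=0$ and $B(y,y)=0$ for $y\in E^\perp$. Suppose that $\sum_lB(y_l,y_l)$ is the same for all $X\in\cX$, where the $y_l$ are the columns of $X\Sigma^{-1/2}$. Then $B=0$.
\end{lemma}

\begin{proof}
We may assume that $B$ is real-valued. In (F), take $X=0$, and then take $X$ with a single nonzero column.

In (U), give $\R^N/\R\one$ the inner product $Q/N$. Every orthonormal $d$-frame occurs as $(y_1,\dots,y_d)$. Hence any $d$ of the $N-1$ eigenvalues of $B$ have the same sum. Since $d<N-1$, all the eigenvalues are equal, so $B$ is a multiple of $Q$. Evaluating at a nonzero $y\in E^\perp$ shows that the multiple is zero.
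\end{proof}

\section{Branches and the polynomial identities they satisfy}\label{sec:branches}

We call a set {\em definable} if it is definable in the real field with restricted analytic functions and the exponential. This structure is o-minimal and admits analytic cell decomposition \cite{DM}. Any set described by the likelihood, polynomial conditions and quantifiers over real variables is definable. An example is the set of pairs $(X,\vt)\in\R^{N\times d}\times\Xi_k$ for which $\vt$ is a local maximizer. We need two standard consequences of cell decomposition and definable choice \cite[Chapters 3, 4 and 6]{vdD}.

\begin{lemma}\label{lem:select}
{\rm (a)} If $\mathcal D\subset\R^n\times\R^{n'}$ is definable and its projection to $\R^n$ does not have volume zero, then $\mathcal D$ contains the graph of an analytic map defined on an open ball in $\R^n$.

{\rm (b)} If $n<n'$, the image of a definable map from a subset of $\R^n$ to $\R^{n'}$ has volume zero.
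\end{lemma}

Part (a) reduces statements about almost every sample to statements about the following objects.

\begin{defn}
A {\em branch} is an analytic map $X\mapsto\vt(X)\in\Xi_k$, defined on an open ball $\cO\subset\cX$, such that $\vt(X)$ is stationary for $X$ and has full rank. We write $\rho(X)$ for its responsibilities.
\end{defn}

\begin{thm}[Ax {\cite[Theorem 3]{ax}}]\label{thm:ax}
Let $g_1,\dots,g_r$ be analytic functions on a ball in $\R^n$, no nontrivial rational linear combination of which is constant. Then the field $\R(g_1,\dots,g_r,e^{g_1},\dots,e^{g_r})$ has transcendence degree at least $r+\operatorname{rank}(\partial g_a/\partial t_b)$ over $\R$, where $t_1,\dots,t_n$ are the coordinates.
\end{thm}

We use this in the form
\begin{equation}\label{eq:ax}
\operatorname{tr.deg}_\R\ \R(t_1,\dots,t_n,\,g_1,\dots,g_r,\,e^{g_1},\dots,e^{g_r})\ \ge\ n+r .
\end{equation}
To obtain \eqref{eq:ax}, choose real numbers $c_1,\dots,c_n$ one at a time, each outside a countable set, so that the hypothesis still holds for $g_1,\dots,g_r,c_1t_1,\dots,c_nt_n$. Theorem \ref{thm:ax} gives transcendence degree at least $r+2n$ for this family. Discarding the $n$ functions $e^{c_bt_b}$ lowers the degree by at most $n$.

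Call an affine subspace of $\R^{n'}$ {\em rational} if it is a translate of a subspace spanned by rational vectors. The next proposition says, roughly, that along a branch the sample is algebraically independent of the responsibilities.

\begin{prop}\label{prop:closure}
Let $\cB$ be an open semialgebraic subset of a real affine space. Let $\Lambda:\cB\to\R^{n'}$ be an immersion whose components are logarithms of positive rational functions. Let $b:\cO\to\cB$ be an analytic map on a ball $\cO\subset\R^{N\times d}$, and suppose that each component of $\Lambda(b(X))$ is a rational function of $(X,b(X))$. Let $S$ be the smallest rational affine subspace containing $\Lambda(b(\cO))$. Then there is a connected analytic submanifold $\cW\subset\cB$ such that
\begin{itemize}
\item[(i)] $b$ maps a nonempty open subset of $\cO$ into $\cW$;
\item[(ii)] $\Lambda$ restricts to a local diffeomorphism $\cW\to S$;
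\item[(iii)] every polynomial that vanishes on the graph of $b$ vanishes on $\R^{N\times d}\times\cW$.
\end{itemize}
\end{prop}

\begin{proof}
Let $r=\dim S$. Since $S$ is cut out by equations whose linear parts have integer coefficients, $\Lambda^{-1}(S)$ is semialgebraic. It is therefore a finite union of connected semialgebraic analytic submanifolds \cite[Section 2.9]{BCR}. Their inverse images under $b$ are finitely many locally closed sets that cover $\cO$, so one of them has an interior point. Let $\cW$ be the corresponding submanifold. Then (i) holds, and $\dim\cW\le r$ because $\Lambda$ immerses $\cW$ in $S$.

In the ring $\R[X,b]$, let $I_1$ be the ideal of polynomials vanishing on $\R^{N\times d}\times\cW$, and let $I_2$ be the ideal of those vanishing on the graph of $b$. Both sets are connected analytic manifolds, so both ideals are prime. By (i) and the identity theorem, $I_1\subset I_2$. The ring $\R[X,b]/I_1$ has dimension $Nd+\dim\cW\le Nd+r$ \cite[Section 2.8]{BCR}.

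Choose $r$ coordinates of $\R^{n'}$ that restrict to affine coordinates on $S$, and let $g_1,\dots,g_r$ be the corresponding components of $\Lambda\circ b$. By the minimality of $S$, no nontrivial rational combination of the $g_a$ is constant. Each $g_a$ and each $e^{g_a}$ lies in the field generated by the entries of $X$ and $b(X)$. This is the fraction field of $\R[X,b]/I_2$, so by \eqref{eq:ax} that ring has dimension at least $Nd+r$.

A proper quotient of a finitely generated domain has smaller dimension. Hence $I_1=I_2$ and $\dim\cW=r$, which gives (iii) and (ii).
\end{proof}

We will apply (iii) to rational identities as well, after clearing denominators.

\begin{remark}
Comparing dimensions in this way is the usual method of applying Ax's theorem to atypical intersections; see \cite{zilber}. Transcendence has also entered the study of Gaussian mixtures before. Am\'endola, Drton and Sturmfels \cite{ADS} showed that the MLE is not an algebraic function of the data. As far as we know, functional transcendence also underlies the recent proofs that a Gaussian mixture has finitely many modes; see \cite{AR} and the earlier paper of Wang cited in \cite{wang}. The main work here is to identify the subspace $S$, which we do in the next two sections.
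\end{remark}

\section{Genericity of stationary configurations}\label{sec:generic}

By Lemma \ref{lem:tangent}(c) and equation \eqref{eq:fixed}, Proposition \ref{prop:closure} applies to any branch, with $\cB=\cR_k$, $\Lambda=\lambda$ and $b(X)=\rho(X)$.

\begin{prop}\label{prop:full}
For a branch with $k$ admissible, the smallest rational affine subspace $S$ containing $\lambda(\rho(\cO))$ is all of $Z_k$.
\end{prop}

\begin{proof}
There is nothing to prove if $k=1$, so let $k\ge2$. Then $N\ge3$. Let $\cW$ be given by Proposition \ref{prop:closure}, and let $S_0$ be the linear subspace parallel to $S$.

The condition $[z(X,\rho)]\in S$ is a system of rational identities that holds on the branch. It therefore holds on $\cX\times\cW$. Fix $\rho\in\cW$, and apply \eqref{eq:zzeta} and Lemma \ref{lem:frames} to $\zeta_\rho$ modulo $S_0$. This shows that $\zeta_\rho$ takes its values in $S_0$. Hence $[z(X,\rho)]\in S_0$, so $S=S_0$. By \eqref{eq:zeta1},
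\begin{equation}\label{eq:perp}
E^\perp\otimes G\subset S\qquad\text{for every }\rho\in\cW .
\end{equation}
Let $C\in Z_k^*$ annihilate $S$. We must show that $C=0$.

{\em The columns of $C$ are constant.} Let $u$ be a column of $C$. By \eqref{eq:perp}, $u\in E$ at every point of $\cW$. Fix $\rho\in\cW$, write $u=\rho t$ with $t\in\R^k$, and choose a nonzero $y\in E^\perp$. Since $y\otimes[t]\in S$, Proposition \ref{prop:closure}(ii) provides a tangent vector to $\cW$ for which $\alpha=\delta\log A$ has the form
\[
\alpha_{ij}=y_it_j+r_i,\qquad r\in\R^N .
\]
By Lemma \ref{lem:tangent}(a), $r\in E^\perp$ and $y\circ u+r\in E$. Thus $r=-\Pi(y\circ u)$, where $\Pi$ is the orthogonal projection onto $E^\perp$.

Along $\cW$ we have $u=A\beta$, where $\beta$ is an analytic function whose value at the chosen point is $Np\circ t$. The vector $u$ is fixed, so $(\delta A)\beta=-A\,\delta\beta\in E$. Written out, this says that
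\[
y\circ(\rho\,t^2)+u\circ r\in E .
\]
Taking the inner product with $y$ gives
\[
\sum_iy_i^2\,(\rho\,t^2)_i=-(y\circ u)\cdot r=|\Pi(y\circ u)|^2\le\sum_iy_i^2\,(\rho t)_i^2 .
\]
The rows of $\rho$ are probability vectors with positive entries. If $t$ were not constant, Jensen's inequality would give $(\rho\,t^2)_i>(\rho t)_i^2$ for every $i$, contradicting the last display. So $t$ is constant, and so is $u$.

{\em The constants are zero.} We now have $C=\one c^T$ with $c\in G^*$. Pairing $C$ with \eqref{eq:zeta2} for $v\in\one^\perp$ gives $c\cdot m^2=0$ for all $m\in p^\perp$, at every point of $\cW$. Suppose $c\ne0$. By Lemma \ref{lem:squares}, $k=2$ and $p_1=p_2$ on $\cW$.

In this case the annihilator of $S$ is one-dimensional, so $\dim\cW=N-1$. Thus $\cW$ is an open subset of the hyperplane $\sum_i\rho_{i1}=N/2$ in $\cL_2$. On $\cW$, the equation $\langle C,\lambda(\rho)\rangle=0$ reads
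\[
\prod_i\rho_{i1}=\prod_i(1-\rho_{i1}).
\]
Being polynomial, this identity holds on the whole hyperplane. But since $N\ge3$, it fails at the point with $\rho_{11}=0$ and $\rho_{i1}=N/(2N-2)$ for $i\ge2$. Hence $C=0$.
\end{proof}

\begin{thm}\label{thm:generic}
Let $k$ be admissible, and let $P$ be a nonzero polynomial function on $\R^{N\times d}\times\cL_k$. The set of samples $X$ that have a stationary point $\vt\in\Xi_k$ of full rank with $P(X,\rho(X,\vt))=0$ has volume zero.
\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem:select}(a) gives a branch on which $P$ vanishes. By Propositions \ref{prop:full} and \ref{prop:closure}(ii), the manifold $\cW$ is open in $\cL_k$. By Proposition \ref{prop:closure}(iii), $P$ vanishes on $\R^{N\times d}\times\cW$. Hence $P=0$, a contradiction.
\end{proof}

\section{Distinct branches have distinct likelihoods}\label{sec:ties}

If two branches have the same likelihood, then they have the same gradient with respect to the data. This observation is the basis of the uniqueness proofs of Arnaudon and Miclo \cite{AM} for Fr\'echet means and of Cox \cite{cox} for mixtures. For general $k$, we need in addition the algebraic structure supplied by Proposition \ref{prop:closure}. Primes below refer to the second branch.

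\begin{prop}\label{prop:ties}
Let $\vt:\cO\to\Xi_k$ and $\vt':\cO\to\Xi_{k'}$ be branches, with $k$ and $k'$ admissible. If $\ell(X,\vt(X))=\ell(X,\vt'(X))$ on $\cO$, then $k=k'$ and $\vt'$ is a relabeling of $\vt$.
\end{prop}

\begin{proof}
{\em Step 1: $M=M'$.} Differentiate the equality of likelihoods. By stationarity and \eqref{eq:gradX},
\begin{equation}\label{eq:samegrad}
QX\Sigma^{-1}=Q'X\Sigma'^{-1}
\end{equation}
along the branches. Apply Proposition \ref{prop:closure} with $b=(\rho,\rho')$ and $\Lambda=(\lambda,\lambda)$. At each point $(\rho,\rho')$ of the resulting manifold, \eqref{eq:samegrad} holds for all $X\in\cX$. In (F), this gives $Q=Q'$ at once.

In (U), it shows that $QX$ and $Q'X$ have the same column space. So the automorphism $Q^{-1}Q'$ of $\one^\perp$ preserves every subspace of dimension $d$. Since $1\le d<N-1$, it is a scalar. The scalar is $1$, because $Q$ and $Q'$ both have largest eigenvalue $1$.

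In both models, then, $M=M'$ on an open subset of $\cO$, and hence on $\cO$. It follows that $E=E'$, $k=k'$ and $\Sigma=\Sigma'$. If $k=1$ we are done, so assume that $k\ge2$, and hence $N\ge3$.

\medskip
{\em Step 2: a linear relation between $\lambda(\rho)$ and $\lambda(\rho')$.} For $N\times k$ matrices $w,w'$, put
\[
\pair{w,w'}=\Bigl([w],\ [w'],\ \sum_i(w_{i1}-w'_{i1})\Bigr)\in Z_k\times Z_k\times\R .
\]
Define an immersion of $\cR_k\times\cR_k$ by $\Lambda(\rho,\rho')=\pair{\log A,\log A'}$. The two likelihoods are equal and $\Sigma=\Sigma'$, so \eqref{eq:loga} gives
\[
\Lambda(\rho(X),\rho'(X))=\pair{z(X,\rho(X)),\,z(X,\rho'(X))}.
\]
Proposition \ref{prop:closure} thus applies to this $\Lambda$. Let $S$ and $\cW$ be the objects it produces, and let $S_0$ be the linear subspace parallel to $S$. By (iii), $M=M'$ on $\cW$.

The rows of $\rho$ and $\rho'$ sum to $1$, so $\langle\rho,w\rangle-\langle\rho',w'\rangle$ depends only on $\pair{w,w'}$. At any point of $\cW$, the elements of $S_0$ are the vectors $\pair{\delta\log A,\delta\log A'}$ coming from tangent vectors to $\cW$. Hence, by Lemma \ref{lem:tangent}(b),
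\begin{equation}\label{eq:omega}
\langle\rho,w\rangle=\langle\rho',w'\rangle\qquad\text{whenever }(\rho,\rho')\in\cW\text{ and }\pair{w,w'}\in S_0 .
\end{equation}
Consider a tangent vector to $\cW$ of the form $(0,\delta\rho')$, and put $\alpha'=\delta\log A'$. Hold $(w,w')=(0,\alpha')$ fixed in \eqref{eq:omega}, and differentiate along this tangent vector. We get $\langle\delta\rho',\alpha'\rangle=0$. By Lemma \ref{lem:tangent}(b) and (c), $\alpha'=0$ and $\delta\rho'=0$.

The projection of $S_0$ to the first copy of $Z_k$ is therefore injective. It is also surjective, by Proposition \ref{prop:full}, since the projection of $S$ is a rational affine subspace containing $\lambda(\rho(\cO))$. By symmetry, the same is true of the second projection. We conclude that both projections $\cW\to\cR_k$ are local diffeomorphisms, and that the image of $S$ in $Z_k\times Z_k$ is the graph of $w\mapsto\sigma w+w_0$, for some $w_0\in Z_k$ and some linear automorphism $\sigma$ of $Z_k$.

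By (iii), $[z(X,\rho')]-\sigma[z(X,\rho)]=w_0$ on $\cX\times\cW$. Since $Q=Q'$, the vectors $y_l$ in \eqref{eq:zzeta} are the same for $\rho$ and $\rho'$. Lemma \ref{lem:frames}, applied to $\zeta_{\rho'}-\sigma\zeta_\rho$, shows that this bilinear map is zero. In particular $w_0=0$. Thus
\begin{equation}\label{eq:sigma}
\zeta_{\rho'}=\sigma\,\zeta_\rho\qquad\text{and}\qquad\lambda(\rho')=\sigma\,\lambda(\rho)\qquad\text{on }\cW .
\end{equation}

\medskip
{\em Step 3: the form of $\sigma$.} Let $\cV\subset\cR_k$ be the image of $\cW$ under the first projection; it is open. By \eqref{eq:sigma} and \eqref{eq:zeta1}, at every point of $\cW$,
\begin{equation}\label{eq:sigma1}
\sigma\bigl(y\otimes[A^Tv]\bigr)=y\otimes[A'^Tv]\qquad(y\in E^\perp,\ v\in\R^N).
\end{equation}
Fix $\rho_0\in\cV$ and a nonzero $y_0$ orthogonal to its columns. For $y\in\one^\perp$ near $y_0$, the matrix $\rho_0-yy^T\rho_0/|y|^2$ lies in $\cV$, and its columns are orthogonal to $y$. So for every $y$ in some ball of $\one^\perp$, there is an endomorphism $R_y$ of $G$ with $\sigma(y\otimes g)=y\otimes R_yg$ for all $g\in G$.

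If $y$ and $\tilde y$ are linearly independent points of this ball, applying this to their midpoint gives $R_y=R_{\tilde y}$. Since $\dim\one^\perp\ge2$, all the $R_y$ equal a single automorphism $R$. Hence $\sigma=\mathrm{id}\otimes R$ on $\one^\perp\otimes G$. By \eqref{eq:sigma1},
\begin{equation}\label{eq:R}
[A'^Tv]=R[A^Tv]\qquad\text{on }\cW,\text{ for all }v\in\R^N .
\end{equation}
For $v\in\one^\perp$, equations \eqref{eq:sigma}, \eqref{eq:zeta2} and \eqref{eq:R} now give
\[
\sigma\bigl(\one\otimes[(A^Tv)^2]\bigr)=\one\otimes[(A'^Tv)^2].
\]
Choose a point of $\cV$ with $p_1\ne p_2$. Lemma \ref{lem:squares} then shows that $\sigma$ preserves $\one\otimes G$.

Write $\rho_i$ for the $i$th row of $\rho$, and let $R^*$ be the adjoint of $R$, acting on $G^*$. We claim that on $\cW$, for all $i$ and $i'$,
\begin{align}
\rho_i-\rho_{i'}&=R^*(\rho'_i-\rho'_{i'}),\label{eq:lin}\\
[\log\rho'_i-\log\rho'_{i'}]&=R\,[\log\rho_i-\log\rho_{i'}].\label{eq:log}
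\end{align}
For \eqref{eq:lin}, subtract entries $i$ and $i'$ of the identity $\rho A^Tv=\rho'A'^Tv$, and use \eqref{eq:R}. For \eqref{eq:log}, subtract rows $i$ and $i'$ of $\lambda(\rho')=\sigma\lambda(\rho)$. This removes the components in $\one\otimes G$, and with them the column factors that distinguish $A$ from $\rho$ and $A'$ from $\rho'$.

\medskip
{\em Step 4: $R$ is a permutation.} For a probability vector $q\in\R^k$, regard $V(q)=\diag(q)-qq^T$ as a map $G\to G^*$. In the first $k-1$ coordinates, $\det V(q)=q_1\cdots q_k$. If $q$ has positive entries, then $\delta q=V(q)[\delta\log q]$ for every $\delta q\in G^*$.

The polynomial $\det(V(q)-V(\tilde q))$ is nonzero, as one sees by taking $\tilde q$ to be a vertex of the simplex. Both projections of $\cW$ are local diffeomorphisms. We can therefore find an open piece of $\cW$ on which $V(\rho'_2)-V(\rho'_3)$ is invertible, and on which $\rho'$ is an analytic function of $\rho$, with $\rho$ ranging over a convex open set.

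On this piece, vary the first row of $\rho$ and hold the other rows fixed. By \eqref{eq:lin} and \eqref{eq:log}, $\delta\rho'_2=\delta\rho'_3$ and $[\delta\log\rho'_2]=[\delta\log\rho'_3]$. Hence
\[
\bigl(V(\rho'_2)-V(\rho'_3)\bigr)[\delta\log\rho'_2]=0,
\]
and so $\delta\rho'_2=0$. The same two equations, for rows $1$ and $2$, now give
\[
\delta\rho_1=R^*\delta\rho'_1,\qquad[\delta\log\rho'_1]=R\,[\delta\log\rho_1].
\]
Thus $\rho'_1=h(\rho_1)$ for an affine map $h$ with linear part $(R^*)^{-1}$, and $V(q)=R^*\,V(h(q))\,R$ for $q$ in an open subset of the hyperplane $\sum_jq_j=1$. Taking determinants,
\[
q_1\cdots q_k=(\det R)^2\,h_1(q)\cdots h_k(q)
\]
as polynomials on this hyperplane. By unique factorization, $h_j(q)=c_jq_{\tau(j)}$ for some permutation $\tau$ and constants $c_j$. The functions $q_j$ are linearly independent on the hyperplane, and $\sum_jh_j=1=\sum_jq_j$, so every $c_j$ equals $1$.

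The permutation $\tau$ is determined by $R$, so it does not depend on the rows that were held fixed. By \eqref{eq:lin}, every row of $\rho'$ is obtained from the same row of $\rho$ by $\tau$. This holds on an open piece of $\cW$. By analyticity it holds on $\cW$, and then, by Proposition \ref{prop:closure}(i), on $\cO$. A stationary point is determined by $X$ and its responsibilities, so $\vt'$ is a relabeling of $\vt$.
\end{proof}

Combining Proposition \ref{prop:ties} with Lemma \ref{lem:select}(a) gives the following.

\begin{thm}\label{thm:ties}
Let $k$ and $k'$ be admissible. For almost every sample, stationary points $\vt\in\Xi_k$ and $\vt'\in\Xi_{k'}$ of full rank have different likelihoods, unless one is a relabeling of the other.\qed
\end{thm}

\section{Stationary mixtures avoid sets of volume zero}\label{sec:null}

We next compute how the likelihood equations respond to a motion of the data. Write
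\[
f_\vt(x)=\sum_j\exp\bigl(\gamma_j+\beta_j\cdot x-\tfrac12x^T\Sigma^{-1}x\bigr),\qquad\beta_j=\Sigma^{-1}\theta_j .
\]
The differences $\gamma_j-\gamma_k$, the vectors $\beta_j$ and, in (U), the matrix $-\Sigma^{-1}$ are coordinates on $\Xi_k$. A tangent vector is thus a triple $(\eta,\xi,W)$. Here $\eta\in\R^k$ has $\eta_k=0$, $\xi$ is a $k\times d$ matrix with rows $\xi_j$, and $W$ is a symmetric $d\times d$ matrix, equal to $0$ in (F).

Let $\rho_j(x)$ be the responsibility of component $j$ at the point $x$. Up to an additive constant, the derivative of $\log f_\vt(x)$ along $(\eta,\xi,W)$ is
\[
\sum_j\rho_j(x)(\eta_j+\xi_j\cdot x)+\tfrac12x^TWx .
\]
Its gradient in $x$, at the point $x_i$, is
\begin{equation}\label{eq:J}
Wx_i+\sum_j\rho_{ij}\xi_j+\sum_j\rho_{ij}(\eta_j+\xi_j\cdot x_i)\,\Sigma^{-1}(\theta_j-\mu_i),\qquad\mu_i=\sum_j\rho_{ij}\theta_j .
\end{equation}
Substitute \eqref{eq:em} into \eqref{eq:J}, and use the resulting vectors as the rows of a matrix. This defines a linear map $J(X,\rho):\R^{D_k}\to\R^{N\times d}$ whose entries are rational in $(X,\rho)$. At a stationary point, $J$ is the transpose of the derivative of $\nabla_\vt\ell$ with respect to $X$.

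\begin{lemma}\label{lem:J}
If $k$ is admissible and $D_k\le Nd$, then $J(X,\rho)$ is defined and injective for some $(X,\rho)\in\R^{N\times d}\times\cL_k$.
\end{lemma}

\begin{proof}
For $1\le s\le N-k$, define $L_s\subset\{1,\dots,d\}$ as follows. In (U) with $s\le d$, let $L_s=\{s+1,\dots,d\}$. In all other cases, let $L_s=\{1,\dots,d\}$. Recall that $N-k\ge d$ in (U). In either model, the hypothesis $D_k\le Nd$ says exactly that $k-1\le\sum_s|L_s|$. So we can assign to $j=1,\dots,k-1$ distinct pairs $(s(j),l(j))$ with $l(j)\in L_{s(j)}$.

Let $b_s\in\R^k$ be the uniform probability vector on the set $\{j:s(j)=s\}\cup\{k\}$. Let $t_l\in\R^k$ be the indicator of $\{j:l(j)=l\}$, and let $T$ be the matrix with columns $t_1,\dots,t_d$. Take for $\rho$ the matrix whose first $k$ rows form the identity and whose row $k+s$ is $b_s$. It has rank $k$ and positive column sums. The map
\[
\varpi:\R^N\to\R^{N-k},\qquad\varpi(v)_s=v_{k+s}-\sum_{j\le k}b_{sj}v_j,
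\]
has kernel $E$, so it restricts to an isomorphism on $E^\perp$.

In (F), put $Y=0$ and $\Sigma_0=I$. In (U), let $Y$ be the $N\times d$ matrix whose columns lie in $E^\perp$ and are sent by $\varpi$ to the first $d$ standard basis vectors, and put $\Sigma_0=Y^TY/N$. Choose $X_0$ with $A^TX_0=T\Sigma_0$, and let $X=Y+\epsilon X_0$. Then $\Theta=\epsilon\,T\Sigma_0$, and $\Sigma\to\Sigma_0$ as $\epsilon\to0$. By \eqref{eq:J}, $J(X,\rho)(\eta/\epsilon,\xi,W)$ converges to
\[
J_0(\eta,\xi,W)=YW+\rho\,\xi+\rho\diag(\eta)\,T-\diag(\rho\eta)\,\rho\,T .
\]
It suffices to show that $J_0$ is injective.

Suppose that $J_0(\eta,\xi,W)=0$, and apply $\varpi$ to column $l$. Write $\Cov_s(\eta,t)=b_s\cdot(\eta\circ t)-(b_s\cdot\eta)(b_s\cdot t)$. We obtain
\begin{equation}\label{eq:cov}
\Cov_s(\eta,t_l)=\begin{cases}-W_{sl}&\text{in (U), if }s\le d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We show by descending induction on $s$ that $\eta$ vanishes on the support of $b_s$.

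First, $\Cov_s(\eta,t_l)=0$ for every $l\in L_s$. In the second case of \eqref{eq:cov} this is immediate. In the first case $l>s$, and the symmetry of $W$ gives $\Cov_s(\eta,t_l)=\Cov_l(\eta,t_s)$, which is zero by the inductive hypothesis.

Now let $s(j)=s$. On the support of $b_s$, the vector $t_{l(j)}$ is the indicator of $j$. Hence $0=\Cov_s(\eta,t_{l(j)})=b_{sj}(\eta_j-b_s\cdot\eta)$. So $\eta$ equals its $b_s$-average at every point of the support other than $k$, and therefore at $k$ as well. Since $\eta_k=0$, the induction is complete.

Thus $\eta=0$. Then $W=0$ by \eqref{eq:cov}, and finally $\rho\,\xi=0$, so $\xi=0$.
\end{proof}

We can now run the argument of \cite[Section 3]{GJS}. Let $\cS_k$ be the set of pairs $(X,\vt)\in\R^{N\times d}\times\Xi_k$ such that $\vt$ is stationary for $X$ and $J(X,\rho(X,\vt))$ is injective.

\begin{prop}\label{prop:subm}
If $\cS_k$ is nonempty, it is a submanifold of dimension $Nd$, and its projection to $\Xi_k$ is a submersion.
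\end{prop}

\begin{proof}
The set $\cS_k$ is an open part of the zero set of $\nabla_\vt\ell$, a system of $D_k$ equations. At its points, the derivative of this system with respect to $X$ alone is surjective. The implicit function theorem gives the first assertion. For the second, given any $\delta\vt$, the same surjectivity lets us solve the linearized equations for $\delta X$.
\end{proof}

\begin{thm}\label{thm:null}
Let $k$ be admissible with $D_k\le Nd$, and let $\cN\subset\Xi_k$ have volume zero. The set of samples that have a stationary point of full rank in $\cN$ has volume zero.
\end{thm}

\begin{proof}
By Lemma \ref{lem:J}, some $D_k\times D_k$ minor of $J$ is a nonzero rational function. Apply Theorem \ref{thm:generic} to its numerator. For almost every $X$, it follows that $(X,\vt)\in\cS_k$ for every stationary $\vt\in\Xi_k$ of full rank.

The inverse image of $\cN$ in $\cS_k$ has volume zero, by Proposition \ref{prop:subm} and Fubini's theorem in submersion charts. The projection $\cS_k\to\R^{N\times d}$ is a smooth map between manifolds of the same dimension, so it carries this inverse image to a set of volume zero.
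\end{proof}

\section{Local maximizers of almost all samples have full rank}\label{sec:rank}

It remains to remove the hypothesis of full rank. In this section $k$ need not be admissible.

\begin{prop}\label{prop:rank}
For almost every sample, every local maximizer has full rank.
\end{prop}

\begin{proof}
It is enough to treat one $k$ at a time. If the assertion fails, Lemma \ref{lem:select}(a) gives an analytic family of local maximizers $\vt(X)$, on a ball, whose matrices $A(X)$ have nonzero kernel. After shrinking the ball, we may assume that the rank of $A(X)$ is constant.

Fix $X_0$ and $\nu_0\in\ker A(X_0)$. Extend $\nu_0$ to an analytic field $\nu(X)\in\ker A(X)$ near $X_0$. Since $A^T\one=\one$, the entries of $\nu$ sum to zero. For small $t\ne0$, let $\vt_t(X)$ be obtained from $\vt(X)$ by replacing $p$ with $p+t\nu$. We have $a_{ij}=\varphi_\Sigma(x_i-\theta_j)/(Nf_\vt(x_i))$, so this replacement changes none of the values $f(x_i)$. Hence
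\[
\ell(X,\vt_t(X))=\ell(X,\vt(X))\qquad\text{for $X$ near }X_0 .
\]
In particular, for small $t$, the point $\vt_t(X_0)$ is also a local maximizer, and is therefore stationary.

Differentiating the last display at $X_0$ shows that $\nabla_X\ell$ has the same value at $\vt_t(X_0)$ and at $\vt(X_0)$. By \eqref{eq:gradX}, this means that $A\diag(\nu_0)\Theta=0$. Thus $\ker A(X_0)$ is invariant under entrywise multiplication by each column of $\Theta$, and hence by any polynomial in these columns. The means are distinct, so some such polynomial is the indicator of any prescribed index. It follows that $\ker A(X_0)$ contains a standard basis vector. This is impossible, because the entries of $A$ are positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Combine Proposition \ref{prop:rank} with Theorem \ref{thm:generic}.
\end{proof}

\section{Maximum likelihood estimates from random samples}\label{sec:random}

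We need the following routine existence statement, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:exist}
In {\rm (F)}, every sample has a $K$-component MLE. In {\rm (U)}, almost every sample has one if $K\le N-d$, and no sample has one if $K>N-d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
An absolutely continuous sample almost surely avoids any given set of volume zero. So part (a) follows from Proposition \ref{prop:rank} and Theorem \ref{thm:ties}.

An MLE with exactly $k$ components is a local maximizer in $\Xi_k$. For admissible $K$, part (b) therefore follows from part (a) and Lemma \ref{lem:exist}.

The remaining case, model (F) with $K\ge N$, is contained in Wang's theorem \cite{wang}. It can also be read off from Proposition \ref{prop:rank}, as follows. The maximum of the likelihood over all mixing distributions is attained by one with at most $N$ atoms \cite{lindsay}. So every $K$-component MLE attains this maximum. Suppose there were two different ones. By strict concavity of the logarithm, they would have the same values at $x_1,\dots,x_N$, and their average would again be a maximizer. The difference of their weight vectors, indexed by the union of their means, would lie in the kernel of the matrix $A$ of this average. By Proposition \ref{prop:rank}, this has probability zero.
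\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Part (a) follows from Proposition \ref{prop:rank} and Theorem \ref{thm:null}.

For (b), first suppose that $D_k\le Nd$. Then $k$ is admissible. In (U) this holds because $k\le K$. In (F) it follows from $k-1\le d(N-k)$ and $N\ge2$. So part (a) gives absolute continuity.

Now suppose that $D_k>Nd$. The map $X\mapsto\hat\vt_K$ is definable on the set of samples for which the MLE is unique and has $k$ components. By Lemma \ref{lem:select}(b), its image has volume zero in $\Xi_k$. By Theorem \ref{thm:unique}(b), the restriction of the law to $\Xi_k$ is concentrated on this image.
\end{proof}

\begin{remark}
The singular case does occur. In (F), let $k\le N$, and suppose that the sample consists of $k$ small clusters that are far apart. A mixture with fewer than $k$ components leaves some observation far from all its means, so $\hat\vt_k$ has exactly $k$ components. Such samples fill an open set.
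\end{remark}

\begin{remark}
Let $k\ge2$ be admissible. Applying Theorem \ref{thm:core} to $P=\rho_{ij}-\rho_{ij'}$ shows that, almost surely, no observation is equally likely to belong to two components. Together with Theorem \ref{thm:unique}, this makes the clustering defined by the MLE unambiguous for admissible $K$. Taking $P=p_j-p_{j'}$ shows that the weights are almost surely distinct.

Admissibility cannot simply be dropped from Theorem \ref{thm:core}. In (F) with $N=k=2$ and two distant observations, the symmetry that exchanges the observations fixes the unique MLE, and so $p_1=p_2$.
\end{remark}

\begin{remark}
We have not treated mixtures in which each component has its own unknown covariance. The determinants of these covariances do not cancel from \eqref{eq:fixed}, so the left side of that equation would depend on $X$, and Proposition \ref{prop:closure} would not apply as stated.
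\end{remark}

\section{An application to the nonparametric MLE}\label{sec:npmle}

The nonparametric MLE of Kiefer and Wolfowitz \cite{KW} maximizes $\sum_i\log\int\varphi_I(x_i-\theta)\,d\mu(\theta)$ over all probability measures $\mu$ on $\R^d$. Some maximizer has at most $N$ atoms \cite{lindsay}, and for almost every sample the maximizer is unique \cite{wang}. It therefore agrees almost surely with $\hat\vt_N$ in model (F), and Theorem \ref{thm:ac} gives the following.

\begin{cor}\label{cor:npmle}
For an absolutely continuous sample of $N\ge2$ points in $\R^d$, the restriction of the law of the nonparametric MLE to the measures with exactly $k$ atoms is absolutely continuous if
\[
k\le\frac{Nd+1}{d+1},
\]
and is singular otherwise.\qed
\end{cor}

For $d=1$ the condition is $N\ge2k-1$, compared with $N>(2k+2)^2$ in \cite{PS}. For $d\ge2$ we know of no earlier result of this kind. Under their stronger condition, and for bounded data with a bounded density, Polyanskiy and Sellke also show that the density of the estimate is locally bounded. Our argument is qualitative and gives no such bound.

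\begin{remark}
On the line, a sample contained in $[-L,L]$, with $L\ge1$, has a nonparametric MLE with at most $CL^2$ atoms, where $C$ is an absolute constant \cite{PW}. Corollary \ref{cor:npmle} therefore gives absolute continuity simultaneously for every number of atoms when $L\le c\sqrt N$, for an absolute constant $c>0$. The condition in \cite{PS} gives this when $L\le cN^{1/4}$.
\end{remark}

\appendix
\section{Proof of a technical result}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
We allow zero weights and repeated means, which does not enlarge the set of mixtures with at most $K$ components. For fixed $\Sigma$, replace each mean by the nearest point of the convex hull of the data, in the norm defined by $\Sigma^{-1}$. This does not decrease any $\varphi_\Sigma(x_i-\theta_j)$. So $p$ and $\Theta$ may be confined to a compact set, which proves the assertion for (F).

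In (U), let $K\le N-d$. The samples that lie on $K$ parallel hyperplanes form a semialgebraic set of dimension at most $(d-1)+K+N(d-1)<Nd$. Let $X$ lie outside this set. By compactness there is an $\epsilon>0$ such that, for every unit vector $v$ and all $\theta_1,\dots,\theta_K$, some $x_i$ satisfies $|v\cdot(x_i-\theta_j)|\ge\epsilon$ for all $j$. Take $v$ to be an eigenvector for the least eigenvalue $\kappa$ of $\Sigma$. Then
\[
\ell(X,\vt)\le-\frac N2\log\det\Sigma-\frac{\epsilon^2}{2\kappa}\le-\frac N2\log\bigl(\kappa^{d-1}\|\Sigma\|\bigr)-\frac{\epsilon^2}{2\kappa}.
\]
The right side tends to $-\infty$ as $\Sigma$ leaves every compact set of positive-definite matrices. Hence the maximum is attained.

If $K>N-d$, then every sample lies on $K$ parallel hyperplanes: take one through $d$ of the observations, and a parallel one through each of the others. Place a mean on each hyperplane, and let the variance in the normal direction tend to zero. The likelihood tends to infinity.
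\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} C. Am\'endola, M. Drton and B. Sturmfels (2016). Maximum likelihood estimates for Gaussian mixtures are transcendental. In {\em Mathematical Aspects of Computer and Information Sciences}, Lecture Notes in Comput. Sci. {\bf 9582}, 579--590. Springer.

\bibitem{AR} C. Am\'endola and J. I. Rodriguez (2026). A ridgeline correspondence criterion: the number of modes of a Gaussian mixture is finite. arXiv:2608.28558.

\bibitem{AM} M. Arnaudon and L. Miclo (2014). Means in complete manifolds: uniqueness and approximation. {\em ESAIM Probab. Stat.} {\bf 18}, 185--206.

\bibitem{ax} J. Ax (1971). On Schanuel's conjectures. {\em Ann. of Math.} {\bf 93}, 252--268.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy (1998). {\em Real Algebraic Geometry}. Springer.

\bibitem{cox} G. Cox (2020). Almost sure uniqueness of a global minimum without convexity. {\em Ann. Statist.} {\bf 48}, 584--606.

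\bibitem{day} N. E. Day (1969). Estimating the components of a mixture of normal distributions. {\em Biometrika} {\bf 56}, 463--474.

\bibitem{DLR} A. P. Dempster, N. M. Laird and D. B. Rubin (1977). Maximum likelihood from incomplete data via the EM algorithm. {\em J. Roy. Statist. Soc. Ser. B} {\bf 39}, 1--38.

\bibitem{vdD} L. van den Dries (1998). {\em Tame Topology and O-minimal Structures}. Cambridge University Press.

\bibitem{DM} L. van den Dries and C. Miller (1994). On the real exponential field with restricted analytic functions. {\em Israel J. Math.} {\bf 85}, 19--56.

\bibitem{GJS} D. Groisser, S. Jung and A. Schwartzman (2023). A genericity property of Fr\'echet sample means on Riemannian manifolds. arXiv preprint.

\bibitem{KW} J. Kiefer and J. Wolfowitz (1956). Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. {\em Ann. Math. Statist.} {\bf 27}, 887--906.

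\bibitem{lindsay} B. G. Lindsay (1983). The geometry of mixture likelihoods: a general theory. {\em Ann. Statist.} {\bf 11}, 86--94.

\bibitem{LR} B. G. Lindsay and K. Roeder (1993). Uniqueness of estimation and identifiability in mixture models. {\em Canad. J. Statist.} {\bf 21}, 139--147.

\bibitem{PS} Y. Polyanskiy and M. Sellke (2025). Nonparametric MLE for Gaussian location mixtures: certified computation and generic behavior. arXiv:2503.20193.

\bibitem{PW} Y. Polyanskiy and Y. Wu (2020). Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244.

\bibitem{SGS} J. A. Soloff, A. Guntuboyina and B. Sen (2025). Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. {\em J. R. Stat. Soc. Ser. B} {\bf 87}, 1--32.

\bibitem{wang} H. Wang (2026). Almost-sure uniqueness of the Gaussian location NPMLE. arXiv:2609.23903.

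\bibitem{zilber} B. Zilber (2002). Exponential sums equations and the Schanuel conjecture. {\em J. London Math. Soc.} {\bf 65}, 27--44.

\end{thebibliography}

\end{document}
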